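\documentclass[a4paper]{article}
\usepackage{amsmath}
\begin{document}

\title{A cubic law for the anomaly-driven decay of spin-one mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the triangle anomaly can force a spin-one particle to decay
through a virtual photon, at a rate tied to the $\pi^0$ width by the cube of
the mass.

It cannot for $J/\Psi$, and for $Z^0$ the rate is tiny. For axial-vector
hadrons it does. From the standard dispersion relation for the triangle, with
no model of the spectrum, we prove a lower bound on the sum of their
equivalent two-photon widths. Rescaled to the pion mass, this sum is at least
$4.1\pm0.8$ eV. The bound extends to finite photon virtuality, and its
spacelike form is sharp.
\end{abstract}

The Landau--Yang theorem \cite{LY} closes the two-photon channel of a massive
spin-one particle only when both photons are real. Rivero \cite{R} proposed
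that the anomaly survives in the virtual channel, and that the resulting width
is the $\pi^0$ width rescaled by $(M/m_\pi)^3$. His evidence was numerical:
the total widths of $J/\Psi$ and $Z^0$, rescaled in this way, are 7.5 and
8.1 eV. Here we derive a cubic law from the anomaly. It is an inequality, and
it holds for a different set of particles.

It cannot hold for $J/\Psi$. A product of two electromagnetic currents is even
under charge conjugation, while $J/\Psi$, $\Upsilon$, $\rho^0$, $\omega$ and
$\phi$ are odd. Up to weak interactions, their amplitudes into two photons
vanish at all virtualities. We will come to $Z^0$ at the end.

The right candidates have $J^{PC}=1^{++}$. Take QCD with massive quarks, to all
orders in the strong coupling and to lowest order in $\alpha$. Let
$J_5^\mu=\bar q\gamma^\mu\gamma_5 t\,q$ be a neutral non-singlet current. Its
anomaly coefficient is $\mathcal A=N_c\,{\rm tr}(t\,\mathcal Q^2)$, where
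$\mathcal Q$ is the quark charge matrix. Let $n$ run over a complete set of
$1^{++}$ multiplets with the flavour of the current, with masses $M_n$,
polarizations $\eta^\mu$ and couplings
$$
\langle0|J_5^\mu|n\rangle=F_nM_n\eta^\mu .
$$
For continuum states, $\sum_n$ includes the integral over the invariant mass.
We need three more quantities.
\begin{itemize}
\item $\Gamma_n(k^2)$ is the width into a real photon and a photon of
virtuality $k^2>0$. The usual equivalent two-photon width \cite{PPV} is
$\tilde\Gamma_n=\lim_{k^2\to0}M_n^2\Gamma_n(k^2)/2k^2$.
\item $\sigma(s,Q^2)=\sigma_0+\sigma_{LT}$ is the cross section for
$\gamma^*\gamma$ into the states $n$, at $k^2=-Q^2<0$. The first term has
transverse photons with total helicity zero. The second has a longitudinal
virtual photon.\footnote{For continuum states this makes $\tilde\Gamma_n$
observable: $\sum_n\delta(s-M_n^2)\tilde\Gamma_n/M_n^3
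=\lim_{Q^2\to0}\sigma_{LT}/48\pi^2Q^2$.}
\item $G(k^2)$ is the $\gamma^*\gamma$ amplitude of the mass term in
$\partial_\mu J_5^\mu$, at zero invariant mass, normalized as in (\ref{ward})
below. For the isovector current it is the normalized $\pi^0$ transition form
factor, up to corrections of the order of the light quark masses.
\end{itemize}

Our one dynamical assumption is that the form factors of the triangle obey
unsubtracted dispersion relations in the mass squared of the axial current, at
fixed $k^2$. This is the basis of the anomaly sum rule \cite{HT,KOT}, and for
spacelike photons it is Eq.~(3.1) of \cite{LPS}. The precise relation we use is
(\ref{disp}), at the same value of $k^2$ as the bound being proved. From it we
obtain the following three bounds.

For quasi-real photons we get the cubic law
\begin{equation}\label{cubic}
\boxed{\;\sum_n\frac{\tilde\Gamma_n}{M_n^3}\;\ge\;
\frac{\alpha^2\mathcal A^2}{48\pi^3}\,\frac{G'(0)^2}{\Pi}\;}
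\qquad \Pi=\sum_n\frac{|F_n|^2}{M_n^4}.
\end{equation}
For $0<k^2<4m_\pi^2$,
\begin{equation}\label{time}
\sum_n\frac{\Gamma_n(k^2)}{M_n}\ge
\frac{\alpha^2\mathcal A^2}{24\pi^3}\,\frac{(G(k^2)-1)^2}{k^2N(k^2)},
\qquad
N=\sum_n\frac{|F_n|^2M_n^4(M_n^2+k^2)}{(M_n^2-k^2)^5}.
\end{equation}
For $Q^2>0$,
\begin{equation}\label{space}
\int ds\,\sigma(s,Q^2)\ge
\frac{\alpha^2\mathcal A^2}{\pi}\,\frac{(1-G(-Q^2))^2}{D(Q^2)},
\qquad
D=\sum_n\frac{Q^2|F_n|^2}{(M_n^2+Q^2)^2}.
\end{equation}
The denominators are moments of the spin-one axial spectral function, which is
measured in $\tau$ decay. In particular, $D$ is the Adler function.

The second bound concerns real decays, since
$$
\frac{d\Gamma(n\to\gamma e^+e^-)}{dk^2}=\frac{\alpha}{3\pi k^2}
\Big(1+\frac{2m_e^2}{k^2}\Big)\sqrt{1-\frac{4m_e^2}{k^2}}\;\Gamma_n(k^2).
$$
So the anomaly does force an off-shell contribution to the total widths of these
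states, and (\ref{time}) sets a floor for it.

Let us put in numbers. For $t=\tau^3/2$ we have $\mathcal A=1/2$, and the
states are $a_1(1260)$, its excitations and the isovector continuum. With the
leading-order width $\Gamma_{\pi^0}=\alpha^2m_\pi^3/64\pi^3F_\pi^2$, the bound
(\ref{cubic}) reads
$$
\sum_n\Big(\frac{m_\pi}{M_n}\Big)^3\tilde\Gamma_n\ge c\,\Gamma_{\pi^0},
\qquad c=\frac{F_\pi^2\,G'(0)^2}{3\Pi}.
$$
We take $F_\pi=92.3$ MeV, $\Gamma_{\pi^0}=7.80(12)$ eV \cite{PrimEx} and the
pion slope $m_\pi^2G'(0)=0.0315(9)$ \cite{slope}. The vector analogue of $\Pi$
is $0.0833(26)$ GeV$^{-2}$, from lattice QCD with its finite-volume correction
\cite{BMW}. The vector minus axial difference is
$8C_{87}^{\rm eff}=0.0672(14)$ GeV$^{-2}$, from $\tau$ data \cite{GPR}. Hence
$\Pi=0.016(3)$ GeV$^{-2}$ and $c=0.53(10)$, so
that\footnote{The error is propagated from these inputs. The numerical value
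neglects isospin breaking and the quark-mass corrections to pion dominance of
$G$. The inequalities (\ref{cubic})--(\ref{space}) need neither approximation
if $n$ runs over all $1^{++}$ states.}
$$
\sum_n\Big(\frac{m_\pi}{M_n}\Big)^3\tilde\Gamma_n\;\ge\;4.1\ {\rm eV}\ (\pm0.8).
$$
For comparison, the flavour-symmetry estimate $\tilde\Gamma_{a_1}=2.0(7)$ keV
\cite{HS} contributes $2.6(9)$ eV to the left side. Read in the other
direction, the law is an upper bound on the pion width.

Now the proof. Let the virtual photon have momentum $k$ and polarization $e_1$.
Let the real photon have $p$ and $e_2$, with $p^2=p\cdot e_2=0$. Put $q=k+p$ and
$s=q^2$. We write $\epsilon(a,b,c,d)=a_\mu\epsilon^\mu(b,c,d)$ for the
Levi-Civita contraction. The two-photon matrix element of $J_5^\mu$ has
Rosenberg's form \cite{Ros,Adler}
\begin{align*}
T^\mu/e^2={}&a_1\epsilon^\mu(e_1,e_2,k)+a_2\epsilon^\mu(e_1,e_2,p)\\
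&+(a_3\,k\cdot e_1+a_4\,p\cdot e_1)\,\epsilon^\mu(e_2,k,p)
+a_5\,(k\cdot e_2)\,\epsilon^\mu(e_1,k,p),
\end{align*}
where the $a_i(s,k^2)$ have no kinematic singularities. Gauge invariance gives
$a_1=a_5\,k\cdot p$ and $a_2=a_3k^2+a_4\,k\cdot p$. Define
$$
E=\epsilon(e_1,e_2,k,p),\qquad
K^\mu=k^2\epsilon^\mu(e_1,e_2,p)+(k\cdot e_1)\,\epsilon^\mu(e_2,k,p).
$$
By the Schouten identity, the tensors multiplying $a_3$, $a_4$ and $a_5$ are
$K^\mu$, $p^\mu E$ and $K^\mu-k^\mu E$. Therefore
\begin{equation}\label{dec}
T^\mu=e^2\,(L\,q^\mu E+B\,p^\mu E+W K^\mu),
\end{equation}
with $L=-a_5$, $B=a_4+a_5$ and $W=a_3+a_5$. For two real photons $K^\mu=0$ and
$E$ is symmetric under their exchange, so Bose symmetry requires $B(s,0)=0$.

Since $q\cdot K=k^2E$ and $q\cdot p=(s-k^2)/2$, the anomalous Ward identity
\cite{Adler} is, with a suitable overall phase of $T^\mu$,
\begin{equation}\label{ward}
s\,(L+B/2)+k^2H=\frac{\mathcal A}{2\pi^2}\,\big(G(s,k^2)-1\big),
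\qquad H\equiv W-B/2 .
\end{equation}
The $-1$ is the anomaly and $G(s,k^2)$ comes from the mass term. We set
$G(k^2)=G(0,k^2)$. The spectrum has a gap, so all form factors are regular at
$s=0$, and
\begin{equation}\label{zero}
k^2H(0,k^2)=\frac{\mathcal A}{2\pi^2}\,\big(G(k^2)-1\big).
\end{equation}
At $k^2=0$ this gives $G(0)=1$, the low-energy theorem for $\pi^0$ decay. The
next order in $k^2$ gives $H(0,0)=\mathcal A\,G'(0)/2\pi^2$.

Only spin-one states can supply $H$. A spin-zero state couples to the current
through $q^\mu$, so it enters the discontinuity of $L$ alone. By the same
kinematics as in (\ref{dec}), the amplitude for $\gamma^*\gamma\to n$ is
$$
e^2\,\eta^*_\mu\,\big(w_n K^\mu+b_n\,p^\mu E\big),\qquad b_n(k^2=0)=0 .
$$
In the polarization sum $-g^{\mu\nu}+q^\mu q^\nu/M_n^2$, the second term also
enters only $L$. Absorbing a common phase into $F_n$, we find that the spectral
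densities of $W$ and $B$ are $\sum_nF_nM_nw_n\delta(s-M_n^2)$ and
$\sum_nF_nM_nb_n\delta(s-M_n^2)$. The dispersion relation is thus
\begin{equation}\label{disp}
H(s,k^2)=\sum_n\frac{F_nM_nh_n}{M_n^2-s},\qquad h_n=w_n-b_n/2 .
\end{equation}
Together with (\ref{zero}), it gives
\begin{equation}\label{sum}
\sum_n\frac{F_nh_n}{M_n}=\frac{\mathcal A}{2\pi^2}\,\frac{G(k^2)-1}{k^2}.
\end{equation}
The terms of this sum have unknown signs. We now trade them for rates, which are
positive.

Drop the index $n$ and go to the rest frame, where $p=(\omega,0,0,-\omega)$ and
$\omega=(M^2-k^2)/2M$. There are two kinds of nonzero amplitude.
\begin{itemize}
\item The photons have crossed transverse polarizations and $\eta$ lies along
the axis. Then $|E|=\omega M$, $\eta\cdot p=\omega$ and
$\eta\cdot K=k^2E/M$. The amplitude has modulus $e^2\omega|z|$, with
$z=k^2w+(M^2-k^2)\,b/2$.
\item The virtual photon is longitudinal and $\eta$ is transverse, orthogonal to
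$e_2$. Then $\eta\cdot p=0$, and the modulus is $e^2\omega M\sqrt{|k^2|}\,|w|$.
\end{itemize}
Each kind occurs twice, so the squared amplitudes add up to $2e^4\omega^2X$,
where
$$
X=|z|^2+|k^2|M^2|w|^2 .
$$
For the decay we average over three spin states and multiply by the phase space
$\omega/4\pi M$ and by $1/2M$. For production we divide by the flux
$2(s+Q^2)$. This gives
\begin{gather}
\Gamma_n(k^2)=\frac{\pi\alpha^2}{6}\frac{(M_n^2-k^2)^3}{M_n^5}X_n,\qquad
\tilde\Gamma_n=\frac{\pi\alpha^2}{12}M_n^5|w_n(0)|^2,\label{rates}\\
\sigma=4\pi^3\alpha^2\sum_n\frac{M_n^2+Q^2}{M_n^2}\,X_n\,\delta(s-M_n^2).
\nonumber
\end{gather}
The limit for $\tilde\Gamma_n$ uses $z=O(k^2)$, which follows from $b(0)=0$.

At $k^2=0$ we have $h_n=w_n$. The Cauchy--Schwarz inequality applied to
(\ref{sum}) gives
$$
\Big(\frac{\mathcal A\,G'(0)}{2\pi^2}\Big)^2\le
\sum_n\frac{|F_n|^2}{M_n^4}\;\sum_nM_n^2|w_n|^2
=\frac{12\,\Pi}{\pi\alpha^2}\sum_n\frac{\tilde\Gamma_n}{M_n^3},
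$$
which is (\ref{cubic}).\footnote{The same step bounds
$\sum\tilde\Gamma_n/M_n^\nu$ for any $\nu<5$, with $\Pi$ replaced by
$\sum|F_n|^2M_n^{\nu-7}$. The cube is the power that compares directly with
$\Gamma_{\pi^0}/m_\pi^3$, which is finite in the chiral limit.}

For $k^2\neq0$ both helicities matter. From the definitions,
$(M^2-k^2)h=M^2w-z$. This is the scalar product of $(M\sqrt{|k^2|}\,w,\;z)$
with $(M/\sqrt{|k^2|},\,-1)$, so
\begin{equation}\label{hel}
(M^2-k^2)^2|h|^2\le\frac{M^2+|k^2|}{|k^2|}\,X .
\end{equation}
Insert this in (\ref{sum}) and apply Cauchy--Schwarz with arbitrary weights
$u_n>0$:
$$
\frac{\mathcal A^2(G(k^2)-1)^2}{4\pi^4}\le
|k^2|\sum_n\frac{|F_n|^2(M_n^2+|k^2|)}{u_nM_n^2(M_n^2-k^2)^2}\;\sum_nu_nX_n .
$$
For $0<k^2<4m_\pi^2$, all the masses satisfy $M_n^2\ge9m_\pi^2>k^2$. The choice
$u_n=\pi\alpha^2(M_n^2-k^2)^3/6M_n^6$ then gives (\ref{time}). For $k^2=-Q^2$,
the choice $u_n=4\pi^3\alpha^2(M_n^2+Q^2)/M_n^2$ gives (\ref{space}). This
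completes the proof.

There remains $Z^0$, whose coupling to $\gamma\gamma^*$ is well known
\cite{BBCD}. For a Dirac fermion of mass $m$ and unit charges
($\mathcal A=1$), Rosenberg's one-loop result \cite{Ros,Adler} is, in the basis
(\ref{dec}), $B=0$ and
\begin{equation}\label{loop}
\{L,\;W,\;G\}=\int_0^1\!dy\int_0^{1-y}\!\!dx\;
\frac{\{\,xy/\pi^2,\;\;y(1-x-y)/\pi^2,\;\;2m^2\,\}}{m^2-xy\,s-y(1-x-y)\,k^2}.
\end{equation}
These functions satisfy (\ref{ward}) by inspection. For $m=0$ and $\xi=k^2/s$,
$$
W=\frac{1-\xi+\ln\xi}{2\pi^2s\,(1-\xi)^2}.
$$
As an estimate, decouple the top quark and take the other fermions massless.
Then $|w|=\frac23g|W|$, with $g^2=\sqrt2G_FM_Z^2$. Integrating (\ref{rates})
with the measure $\alpha R\,dk^2/3\pi k^2$, where $R=20/3$ counts the charged
final states, gives
$$
\Gamma(Z^0\to\gamma\gamma^*\to\gamma f\bar f)\approx
\frac{\alpha^3Rg^2M_Z}{162\pi^4}\Big(4\zeta(3)-\frac{23}6\Big)\approx2\ {\rm eV}.
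$$
This is about $10^{-9}$ of the total width. The interference of the triangle
with tree-level decays is of relative order $\alpha^2$. Thus neither of the two
coincidences in \cite{R} comes from the two-photon triangle.

A word on what was known. The linear relation (\ref{sum}) is a form of the
anomaly sum rule \cite{HT,KOT}. Its resonance version was used in \cite{MRS} to
constrain the unmeasured axial mesons. In those works, in holographic models
\cite{LR} and in the dispersive analysis \cite{LPS}, information on the meson
couplings comes from truncating or modelling the sum. Applying the Schwarz
inequality to the pion's two-photon vertex is an old idea \cite{West}, and
positivity has been used to bound the anomaly from pion and photon scattering at
large $N_c$ \cite{boot}. To our knowledge, the lower bounds
(\ref{cubic})--(\ref{space}) on the rates are new. They involve no truncation,
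narrow-width approximation or large-$N_c$ limit. The price is that they constrain
a sum over states, and do not bound $a_1(1260)$ alone.

{\bf About the constant:} Equality in (\ref{cubic}) holds exactly when
$w_n\propto F_n^*/M_n^3$, for instance if one narrow meson is the only state
coupled to the current and to the photons. The proof applies equally to a free
Dirac fermion, which nearly saturates both (\ref{cubic}) and (\ref{space})
whatever its mass.

To see this, put $x=(1-y)v$ in (\ref{loop}) and symmetrize under
$y\leftrightarrow1-y$:
$$
W=\frac1{2\pi^2}\int_0^1\!dv\,(1-v)\int_0^1\!dy\,
\frac{y(1-y)}{m^2-y(1-y)\,[\,vs-(1-v)Q^2\,]}.
$$
With $\beta=\sqrt{1-4m^2/s}$, the discontinuity is
$$
\frac{{\rm Im}\,W}{\pi}=\frac{s\,\beta^3\,r(\beta)}{2\pi^2(s+Q^2)^2},\qquad
r=\frac{\beta-(1-\beta^2)\,{\rm artanh}\,\beta}{\beta^3}
=\sum_{j\ge1}\frac{2\beta^{2j-2}}{4j^2-1}.
$$
The series shows that $r$ increases from $2/3$ to $1$.

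At each $s$ there is a single $1^{++}$ multiplet, the $^3P_1$ pair, and
$\sum_n|F_n|^2\delta(s-M_n^2)=\beta^3/12\pi^2$. Comparing with the spectral
densities of $B$ and $W$ gives
$$
b_n=0,\qquad w_n=\frac{6\,r\,F_n^*M_n}{(M_n^2+Q^2)^2}.
$$
Since $b_n=0$, we have $z=-Q^2w$, and (\ref{hel}) is an equality. The ratio of
the left side to the right side, in (\ref{space}) or at $Q^2=0$ in
(\ref{cubic}), is then $\langle r^2\rangle/\langle r\rangle^2$. The average is
taken with weight $\beta^3ds/(s+Q^2)^2$. From $(r-\frac23)(1-r)\ge0$ we get
$\langle r^2\rangle\le\frac53\langle r\rangle-\frac23$, and so
$$
1\le\frac{\langle r^2\rangle}{\langle r\rangle^2}
\le\frac{5}{3\langle r\rangle}-\frac{2}{3\langle r\rangle^2}\le\frac{25}{24}.
$$
Hence no bound of the form (\ref{cubic}) that covers free fermions can have a
constant larger than ours by more than $1/24$.

As $m\to0$ at fixed $Q^2$, $r\to1$ and both sides of (\ref{space}) tend to
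$12\pi\alpha^2$. The constant in (\ref{space}) is therefore optimal. In the
isovector channel of QCD, $G\to0$ and $D\to1/8\pi^2$ at large $Q^2$, so the
floor approaches the parameter-free value $2\pi\alpha^2$.

\begin{thebibliography}{99}
\bibitem{LY} L.~D.~Landau, Dokl. Akad. Nauk SSSR 60 (1948) 207;
C.~N.~Yang, Phys. Rev. 77 (1950) 242.
\bibitem{R} A.~Rivero, hep-ph/0507144; see also hep-ph/0603145.
\bibitem{PPV} V.~Pascalutsa, V.~Pauk and M.~Vanderhaeghen, arXiv:1204.0740.
\bibitem{HT} A.~D.~Dolgov and V.~I.~Zakharov, Nucl. Phys. B27 (1971) 525;
J.~Ho\v{r}ej\v{s}\'{\i} and O.~Teryaev, Z. Phys. C65 (1995) 691.
\bibitem{KOT} Y.~Klopot, A.~Oganesian and O.~Teryaev, arXiv:1009.1120.
\bibitem{LPS} J.~L\"udtke, M.~Procura and P.~Stoffer, JHEP 04 (2025) 130,
arXiv:2410.11946.
\bibitem{PrimEx} I.~Larin et al., Science 368 (2020) 506.
\bibitem{slope} M.~Hoferichter, B.-L.~Hoid, B.~Kubis, S.~Leupold and
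S.~P.~Schneider, arXiv:1808.04823.
\bibitem{BMW} Sz.~Borsanyi et al., arXiv:1612.02364, Table II.
\bibitem{GPR} M.~Gonz\'alez-Alonso, A.~Pich and A.~Rodr\'{\i}guez-S\'anchez,
arXiv:1602.06112, Eqs.~(10) and (24).
\bibitem{HS} M.~Hoferichter and P.~Stoffer, JHEP 05 (2020) 159,
arXiv:2004.06127.
\bibitem{Ros} L.~Rosenberg, Phys. Rev. 129 (1963) 2786.
\bibitem{Adler} S.~L.~Adler, Phys. Rev. 177 (1969) 2426;
J.~S.~Bell and R.~Jackiw, Nuovo Cim. A60 (1969) 47;
S.~L.~Adler and W.~A.~Bardeen, Phys. Rev. 182 (1969) 1517.
\bibitem{BBCD} A.~Barroso, F.~Boudjema, J.~Cole and N.~Dombey,
Z. Phys. C28 (1985) 149.
\bibitem{MRS} P.~Masjuan, P.~Roig and P.~S\'anchez-Puertas, arXiv:2005.11761.
\bibitem{LR} J.~Leutgeb and A.~Rebhan, arXiv:1912.01596.
\bibitem{West} G.~B.~West, SLAC-PUB-1210 (1973).
\bibitem{boot} J.~Albert and L.~Rastelli, arXiv:2307.01246;
T.~Ma, A.~Pomarol and F.~Sciotti, arXiv:2307.04729.
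\end{thebibliography}

\end{document}
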